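# Rees algebras of height three Gorenstein ideals beyond the condition $G_d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin, Polini and Ulrich found the equations of the Rees algebra of a linearly presented height three Gorenstein ideal in $d$ variables under the condition $G_d$. We find the equations under the weaker condition $G_{d-1}$, which is automatic in four variables. For even $d$ the ideal is always of fiber type. For odd $d$ this can fail, and the missing equations come from the canonical module of a finite Pfaffian scheme. This determines the weakest condition $G_s$ that forces fiber type. The proof rests on a residue formula for Rees equations that requires neither a linear presentation nor a bound on the number of generators.

## 1. Introduction

### 1.1. Notation

Let $k$ be an algebraically closed field of any characteristic. Let $\varphi$ be an alternating matrix of odd size $n$ over a polynomial ring $A=k[x]$. Put
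$$M=\operatorname{coker}\varphi,\qquad T=(T_1,\dots,T_n),\qquad(\ell_1,\dots,\ell_n)=T\varphi,\qquad \mathcal L=(\ell_1,\dots,\ell_n)\subset A[T].$$
Then $\operatorname{Sym}M=A[T]/\mathcal L$. Let $\mathcal J\subset A[T]$ be the preimage of the $A$-torsion of $\operatorname{Sym}M$. A subscript $q$ on these objects denotes the $T$-degree.

Write $\operatorname{Pf}_{2t}(\varphi)$ for the ideal of Pfaffians of principal $2t\times 2t$ submatrices. If $I=\operatorname{Pf}_{n-1}(\varphi)$ has height three, then $I$ is Gorenstein, $M\cong I$, and $\mathcal J$ defines the Rees algebra of $I$. Every homogeneous height three Gorenstein ideal arises in this way [BE].

The condition $G_s$ says that
$$\operatorname{corank}\varphi(\mathfrak q)\le\max\{1,\operatorname{ht}\mathfrak q\}\quad\text{for all primes $\mathfrak q$ of height less than } s.$$
If $I$ has height three, then $G_3$ holds automatically.

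A *Jacobian dual* of $\varphi$ is a matrix $B$, linear in $T$, with $T\varphi=xB$. If $\varphi$ has linear entries, there is a unique one over $k[T]$, denoted $B(\varphi)$. In that case $I(X)=\mathcal J\cap k[T]$ defines the special fiber ring, and $I$ is of *fiber type* if $\mathcal J$ is generated by $\mathcal L$ and $I(X)$.

### 1.2. Previous results

Let $R=k[x_1,\dots,x_d]$, $\mathfrak m=(x_1,\dots,x_d)$ and $S=R[T]$. Let $I\subset R$ be a height three Gorenstein ideal with linear alternating presentation matrix $\varphi$. Put $B=B(\varphi)$, and let $B'$ consist of its first $d-1$ rows. Let $C(\varphi)\subset k[T]$ be generated by the coefficients of the $x$-monomials in
$$\operatorname{Pf}\begin{pmatrix}\varphi&-B'^{\,t}\\ B'&0\end{pmatrix}.$$
This ideal is generated in degree $d-1$, and it is zero unless $d$ is even and $d<n$ [KPU, Remark 8.3].

**Theorem** (Kustin–Polini–Ulrich [KPU, Theorem 9.1]). *If $I$ satisfies $G_d$, then $\mathcal J=\mathcal L+I_d(B)S+C(\varphi)S$. In particular, $I$ is of fiber type.*

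The case $n=d+1$ is due to Morey [Mo] and Johnson [Jo]. The following extensions are known.

- Linearity can be weakened to the condition that the entries of $\varphi$ are forms of one degree generating a complete intersection [KPU, Remark 9.2].
- Cid-Ruiz, Polini and Ulrich [CPU] treat nonlinear presentations under $G_d$ when $n=d+1$, using duality and Morley forms.
- Weaver [We] treats ideals in hypersurface rings.
- According to [Ra], Polini, Ulrich and Weaver obtain $\mathcal J$ from the Rees algebra of $I_1(\varphi)$, under additional assumptions, when $I_1(\varphi)$ is an $\mathfrak m$-primary monomial almost complete intersection. I know this work only through that report.

The step from $G_d$ to $G_{d-1}$ has been taken for linearly presented perfect ideals of height *two*. There the equations are known under a rank one hypothesis (see [DRS, CPW]), and fiber type always holds [FRS]. To my knowledge the Gorenstein case was open. It behaves differently.

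### 1.3. Two families of residues

Let $A=k[x_1,\dots,x_r]$ with $r\ge2$, and let $\varphi$ be any alternating matrix of odd size $n$ over $A$. Take new variables $y_1,\dots,y_r$ and choose alternating matrices $\varphi_a$ over $k[x,y]$ with
$$\varphi(y)-\varphi(x)=\sum_{a=1}^r(y_a-x_a)\varphi_a .$$
Let $\widetilde B$ be the $r\times n$ matrix with rows $T\varphi_a$. Its maximal minors $\Delta_\sigma$ are indexed by the $r$-subsets $\sigma$ of $\{1,\dots,n\}$. If the entries of $\varphi$ have degree at most one, we choose the $\varphi_a$ constant.

For $p\in k^r$, let $E_p$ be the space of linear functionals on $k[y]$ that vanish on some power of the ideal of $p$. These are the finite linear combinations of Taylor coefficients at $p$. With $(f\lambda)(g)=\lambda(fg)$, the space $E_p$ is the injective hull of the residue field at $p$. Elements of $E_p[T]$ act $k[x,T]$-linearly on $k[x,y,T]$.

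**Determinantal residues.** Let $e_1,\dots,e_n$ be the standard basis of $k^n$. Put $\tau=\sum T_ie_i$, and let $\partial$ be the Koszul differential $e_j\mapsto\ell_j(y)$. Define
$$\mathfrak D_p(\varphi)=\Big\{\sum_\sigma\lambda_\sigma(\Delta_\sigma)\ :\ \lambda_\sigma\in E_p[T],\quad \tau\wedge\partial\Big(\sum_\sigma\lambda_\sigma e_\sigma\Big)=0\Big\}.$$
This is a graded $k[T]$-submodule of $A[T]$, lying in $T$-degrees at least $r$.

**Pfaffian residues.** Suppose that $r$ is even and $r<n$. Let $\widetilde B'$ consist of the first $r-1$ rows of $\widetilde B$, and put
$$F=\operatorname{Pf}\begin{pmatrix}\varphi(y)&-\widetilde B'^{\,t}\\ \widetilde B'&0\end{pmatrix},\qquad h=\frac{F-F|_{y_r=x_r}}{y_r-x_r}.$$
Define
$$\mathfrak C_p(\varphi)=\{\lambda(h):\ \lambda\in E_p\text{ vanishes on the ideal }\operatorname{Pf}_{n-r+1}(\varphi(y))\}.$$
This space lies in $T$-degree $r-1$. For all other $r$, put $\mathfrak C_p(\varphi)=0$.

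### 1.4. The new results

Return to the setting of §1.2, but assume only $G_{d-1}$. For $p\in\mathbb P^{d-1}$ put $c_p=\operatorname{corank}\varphi(p)$. The set
$$\Sigma=\{p\in\mathbb P^{d-1}:c_p\ge d\}$$
is finite, and it is empty exactly when $G_d$ holds. Choose coordinates so that $x_d$ vanishes at no point of $\Sigma$. A superscript "af" denotes the substitution $x_d=1$. For $\varphi^{\rm af}$ we have $r=d-1$ and $\widetilde B=B'$. Hence $\mathfrak D_p:=\mathfrak D_p(\varphi^{\rm af})$ is an ideal of $k[T]$ contained in $I_{d-1}(B')$.

For $p\in\Sigma$, choose linear forms $\xi=(\xi_1,\dots,\xi_{d-1})$ defining $p$. Choose a constant matrix $U_p$ whose columns are a basis of $\ker\varphi(p)$. Define a $(d-1)\times c_p$ matrix $B_p$ over $k[T]$, and a linear alternating matrix $\psi_p$ over $k[\xi]$, by
$$T\varphi U_p=\xi B_p,\qquad \psi_p=U_p^t\varphi U_p.$$
Call $p$ *ordinary* if $\operatorname{ht}I_{d-1}(B(\psi_p))\ge c_p-d+1$. This holds when $\psi_p$ is general (§6).

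If $d$ is even or $\Sigma$ is empty, put $\mathcal E=0$. Otherwise put $m=(n-d)/2$, and let $Z\subset\mathbb P^{d-1}$ be the finite scheme defined by $\operatorname{Pf}_{n-d+2}(\varphi)$. Its support is $\Sigma$. Let $R_Z$ be its saturated homogeneous coordinate ring, with canonical module $\omega_Z$.

For $0\le s\le m$, let $W_s$ be the space of functionals on $k[y]/\operatorname{Pf}_{n-d+2}(\varphi^{\rm af}(y))$ that kill all polynomials of degree less than $s$. The polynomial $h$ attached to $\varphi^{\rm af}$ has degree at most $m$ in $(x,y)$. So for $\lambda\in W_s$ we may homogenize $\lambda(h)$ to a form $h_{\lambda,s}\in S$ of bidegree $(m-s,d-2)$. Let $\mathcal E$ be the ideal generated by these forms.

**Theorem A.** *Let $I\subset k[x_1,\dots,x_d]$ be a linearly presented height three Gorenstein ideal satisfying $G_{d-1}$.*

**(a)** *We have $\mathcal L:\mathfrak m^\infty=\mathcal L+I_d(B)S+C(\varphi)S$, and*
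$$\mathcal J=\mathcal L+\Big(I_d(B)+C(\varphi)+\sum_{p\in\Sigma}\mathfrak D_p\Big)S+\mathcal E .$$

**(b)** *At each ordinary point, $\mathfrak D_p$ may be replaced by $I_{d-1}(B_p)$. Moreover, all points of $\Sigma$ are ordinary if and only if $\mathcal J$ agrees in all large $T$-degrees with*
$$\mathcal L+\Big(I_d(B)+C(\varphi)+\sum_{p\in\Sigma}I_{d-1}(B_p)\Big)S.$$

**(c)** *If $d$ is even, then $I$ is of fiber type and $I(X)=I_d(B)+C(\varphi)+\sum_p\mathfrak D_p$.*

**(d)** *Let $d$ be odd and $\Sigma\neq\emptyset$. Then $(\mathcal J/\mathcal L)_{d-2}\cong\omega_Z(1-m)$. All minimal generators of $\mathcal J/\mathcal L$ of positive $x$-degree have $T$-degree $d-2$. The number of minimal generators of bidegree $(m-s,d-2)$ is*
$$\dim_k\operatorname{soc}(R_Z/x_dR_Z)_s.$$
*Thus $I$ is of fiber type if and only if this socle is concentrated in degree $m$. At an ordinary point $p$, the scheme $Z$ is the fat point of multiplicity $(c_p-d+2)/2$.*

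The case $\Sigma=\emptyset$ is the Kustin–Polini–Ulrich formula, which our proof does not use. Each point of $\Sigma$ requires new equations, since $I$ needs more than $d-1$ generators there and so is not locally of linear type. For $d=4$, Theorem A covers every linearly presented height three Gorenstein ideal.

**Corollary B.** *For $d\le4$, every linearly presented height three Gorenstein ideal in $d$ variables is of fiber type. For $d\ge5$, the condition $G_s$ forces fiber type for these ideals if and only if*
$$s\ge d-1\ \text{ when $d$ is even},\qquad s\ge d\ \text{ when $d$ is odd}.$$

Since $\mathcal J$ and $G_s$ are compatible with field extension, the positive assertions of Corollary B hold over every field.

Theorem A is deduced from the next result, which removes linearity, and even homogeneity, for every $n$.

**Theorem C.** *Let $\varphi$ be any alternating matrix of odd size $n$ over $A=k[x_1,\dots,x_r]$, with $r\ge 2$.*

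**(a)** *Let $\mathfrak n$ be the ideal of $p\in k^r$. Suppose that $\operatorname{corank}\varphi(\mathfrak q)\le\operatorname{ht}\mathfrak q+1$ for all primes $\mathfrak q\subset\mathfrak n$ of height at most $r-2$. Then, as a sum of vector spaces,*
$$\mathcal L:\mathfrak n^\infty=\mathcal L+\mathfrak D_p(\varphi)+\mathfrak C_p(\varphi).$$

**(b)** *If $\varphi$ satisfies $G_r$, then $\mathcal J=\mathcal L+\sum_p(\mathfrak D_p(\varphi)+\mathfrak C_p(\varphi))$. The sum runs over the finitely many $p$ with $\operatorname{corank}\varphi(p)>r$.*

**(c)** *In (a), suppose that $p=0$, that $\varphi(0)=0$, and that the linear part $\psi$ of $\varphi$ satisfies $\operatorname{ht}I_r(B(\psi))\ge n-r$. Then, for any Jacobian dual $B^\circ$ of $\varphi$,*
$$(\mathcal L:\mathfrak n^\infty)_q=(\mathcal L+I_r(B^\circ))_q\qquad(q\ge r).$$
*If also $r$ is even and $r<n$, then $\operatorname{Pf}_{n-r+1}(\varphi)A_{\mathfrak n}=\mathfrak n^{(n-r+1)/2}A_{\mathfrak n}$. Hence $\mathfrak C_0(\varphi)$ is spanned by the coefficients in $h$ of the $y$-monomials of degree at most $(n-r-1)/2$.*

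In general, $\mathfrak D_p$ is obtained from the solutions of an explicit linear system. Closed lists of generators are given under the hypotheses of A(b) and C(c). I do not claim such a list at non-ordinary points.

**Sources of the method.** The complexes of §2 are those of Kustin and Ulrich [KU], and their use as approximate resolutions follows [KPU]. The divided differences are modeled on Jouanolou's Morley forms [Jou]; see also [CPU]. The matrices $B_p$ have height two analogues in [DRS, CPW, FRS].

We use standard facts on duality from [BH]. We also use the acyclicity lemma [PS] in this form: a complex $0\to P_g\to\dots\to P_0$ of finite free modules over a Noetherian ring is acyclic if it is acyclic at every prime of depth less than $g$.

## 2. The complexes

In this section $A$ is any Noetherian $k$-algebra. Let $K=A[T]\otimes\bigwedge k^n$ be the Koszul algebra with $\partial e_j=\ell_j$, and give $e_j$ the $T$-degree one. Since $T\varphi T^t=0$, the element $\tau$ is a cycle. So $\overline K=K/\tau K$ is a differential graded algebra. Its terms are
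$$\overline K_j=A\otimes_kV_j,\qquad V_j=\big(k[T]\otimes\textstyle\bigwedge^jk^n\big)\big/\,\tau\wedge\big(k[T]\otimes\bigwedge^{j-1}k^n\big).$$
The strand $\overline K^q$ of $T$-degree $q$ is a complex of finite free $A$-modules. It has $H_0=\operatorname{Sym}_qM$, it vanishes above homological degree $q$, and $\overline K^q_q=A\otimes\bigwedge^qk^n$.

After inverting $T_i$, we can replace the basis element $e_i$ by $\tau$. Therefore
$$\overline K_{T_i}\text{ is the Koszul complex over $A[T]_{T_i}$ on the $n-1$ elements }\ell_j,\ j\ne i.\tag{1}$$

Let $\varepsilon_1,\dots,\varepsilon_n$ be the basis dual to $e_1,\dots,e_n$, and put $w=\sum_{i<j}\varphi_{ij}\varepsilon_i\wedge\varepsilon_j$. The coordinates of the divided power $w^{(t)}$ are the Pfaffians of order $2t$. For odd $q\le n$, put $t=(n-q)/2$ and define $z_q\in A\otimes\bigwedge^qk^n$ by
$$\langle\alpha,z_q\rangle\,\varepsilon_1\wedge\dots\wedge\varepsilon_n=\alpha\wedge w^{(t)}\quad\text{for all $q$-forms }\alpha.\tag{2}$$
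The coordinates of $z_q$ generate $\operatorname{Pf}_{n-q}(\varphi)$.

The element $z_q$ is a cycle of $\overline K^q$. To see this, let $\iota$ be contraction with $\tau$, and put $\ell=\sum\ell_j\varepsilon_j$. Then $\iota w^{(t+1)}=\ell\wedge w^{(t)}$. For a $(q-1)$-form $\beta$ we have $\beta\wedge w^{(t+1)}=0$ for degree reasons. Applying $\iota$ gives
$$\ell\wedge\beta\wedge w^{(t)}=\pm\,\iota\beta\wedge w^{(t+1)}.$$
This says that $\partial z_q=\pm\tau\wedge z_{q-2}$, where $z_{-1}=0$.

Define $D^q=D^q(\varphi)$ as follows. If $q$ is odd and $q\le n$, adjoin to $\overline K^q$ a free generator $u_q$ in homological degree $q+1$, with $\partial u_q=z_q$. Otherwise put $D^q=\overline K^q$.

If $A$ is graded and $\varphi$ is linear, these complexes carry an *internal grading* with
$$\deg T_i=0,\qquad\deg e_j=1,\qquad\deg u_q=(n+q)/2.$$

**Lemma 1.** *Let $N$ be an $A$-module. If $H_j(N\otimes\overline K_{T_i})=0$ for all $i$ and all $j\ge j_0$, then $H_j(N\otimes D^q)=0$ for all $q\ge0$ and $j\ge j_0$. For linear $\varphi$ and graded $N$, this holds in each internal degree separately.*

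*Proof.* Let $\check C^q$ be the part of $T$-degree $q$ of the total Čech complex
$$\bigoplus_i\overline K_{T_i}\to\bigoplus_{i<i'}\overline K_{T_iT_{i'}}\to\cdots,$$
with the first term in Čech degree zero. Localization is exact, and the Čech direction lowers homological degree. So the hypothesis gives $H_j(N\otimes\check C^q)=0$ for $j\ge j_0$. It therefore suffices to show that $D^q$ and $\check C^q$ are homotopy equivalent, compatibly with the internal grading.

Both are bounded complexes of free modules, and both commute with base change. So we may assume that $\varphi=(X_{ij})$ is generic over $A=k[X_{ij}]$, and we need only find a homogeneous quasi-isomorphism.

For $j\neq i$, the form $\ell_j$ is $T_iX_{ij}$ plus terms involving no variable from row $i$. Thus the sequence in (1) is regular, and $H_j(\check C^q)=0$ for $j\ge1$.

Multiplication by $\tau$ gives the Koszul resolution of $k$ over $k[T]$. Hence $V_n=k(-n)$, and there are exact sequences
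$$0\to V_{j-1}(-2)\to k[T]\otimes\textstyle\bigwedge^jk^n\to V_j\to0\qquad(1\le j\le n).$$
It follows that the only nonzero module $H^i_{(T)}(V_j)$ with $i<n$ occurs for $i=n-j$. It is a copy of $k$ in $T$-degree $2j-n$. For $j<n$, the module $H^n_{(T)}(V_j)$ lies in $T$-degrees at most $j-n<0$, and for $j=n$ it vanishes.

Now compute the homology of the cone of $\overline K^q\to\check C^q$, taking the Čech direction first. The cone is exact unless $q$ is odd and $q\le n$. In that case its only homology is $A(-(n+q)/2)$, in homological degree $q+1$.

In this remaining case, the long exact sequence shows that $H_j(\overline K^q)\to H_j(\check C^q)$ is bijective for $j<q$. It also shows that the cycle module $H_q(\overline K^q)$ is free on one generator of internal degree $(n+q)/2$. The nonzero cycle $z_q$ has this degree, so it is a generator. Send $u_q$ to a homogeneous element of $\check C^q$ whose boundary is the image of $z_q$. This gives the required quasi-isomorphism. ∎

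The next lemma is known; see [KU] and [KPU, §§3, 6]. We include the short proof.

**Lemma 2.** *Let $A$ be a regular local $k$-algebra.*

(a) *If $\operatorname{corank}\varphi(\mathfrak q)\le\operatorname{ht}\mathfrak q+1$ for all primes $\mathfrak q$, then every $D^q$ is acyclic.*

(b) *If $\operatorname{corank}\varphi(\mathfrak q)\le\max\{1,\operatorname{ht}\mathfrak q\}$ for all primes $\mathfrak q$, then $\operatorname{Sym}M$ is torsion-free.*

*Proof.* (a) A prime of $A[T]$ that contains $\mathcal L$ and lies over $\mathfrak q$ has height at least $\operatorname{ht}\mathfrak q+\operatorname{rank}\varphi(\mathfrak q)\ge n-1$. So the complexes (1) are acyclic, and Lemma 1 applies.

(b) Let $\mathfrak q\ne0$. After splitting off an invertible block, $M_{\mathfrak q}$ is presented by an alternating matrix $\varphi'$ of odd size $c\le\operatorname{ht}\mathfrak q$. By (a), $D^q(\varphi')$ resolves $\operatorname{Sym}_qM_{\mathfrak q}$. This complex has length at most $c-1$, once we cancel $u_c\mapsto e_1\wedge\dots\wedge e_c$ when $q=c$. By the Auslander–Buchsbaum formula, $\mathfrak q$ is not associated to $\operatorname{Sym}_qM$. ∎

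## 3. The residue formula

Assume the hypothesis of Theorem C(a). Fix $q$, and write $E=E_p$ and $D=D^q$. We regard $E$ as an $A$-module by letting $x_a$ act as $y_a$.

**Proposition 3.** *There is an $A$-linear surjection*
$$\operatorname{res}:H_r(E\otimes_AD)\longrightarrow H^0_{\mathfrak n}(\operatorname{Sym}_qM).$$
*For $q\ge r$, it sends the class of $\sum\lambda_\sigma e_\sigma$ to $\sum\lambda_\sigma(\Delta_\sigma)$. For $q=r-1$, with $r$ even and $r<n$, it sends a cycle $\lambda u_q$ to $\pm\lambda(h)$.*

*Proof.* **Step 1: a model for local cohomology.** Let $\Theta$ be the Koszul algebra over $k[x,y]$ on generators $\theta_1,\dots,\theta_r$, with $\partial\theta_a=y_a-x_a$. Its augmentation to $k[y]$ is a homotopy equivalence of complexes of $k[y]$-modules. Hence
$$\widetilde E=E\otimes_{k[y]}\Theta,$$
with $A$ acting through $x$, is a free $A$-resolution of $E$.

Let $A[r]$ denote $A$ placed in homological degree $r$. Define a chain map
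$$\rho:\widetilde E\to A[r],\qquad \lambda\otimes f(x,y)\,\theta_1\cdots\theta_r\mapsto\lambda(f).$$
Since $E$ is $\mathfrak n$-power torsion, $\rho$ factors in the derived category as
$$E\xrightarrow{\ \gamma\ }H^r_{\mathfrak n}(A)=R\Gamma_{\mathfrak n}(A)[r]\longrightarrow A[r].$$

Evaluation at $p$ is an element $\lambda_0$ that spans the socle of $E$. The subcomplex $\lambda_0\otimes\Theta$ is the Koszul resolution of $A/\mathfrak n$, and $\rho$ restricts on it to a generator of $\operatorname{Ext}^r_A(A/\mathfrak n,A)$. Thus $\gamma$ is nonzero on the socle. Its source and target are both injective hulls of $A/\mathfrak n$, so $\gamma$ is an isomorphism.

Tensoring with $D$, we see that the map
$$\operatorname{res}:H_r(E\otimes D)\cong H_r(\widetilde E\otimes D)\xrightarrow{\rho\otimes1}H_0(D)$$
is identified with the natural map $H_0(R\Gamma_{\mathfrak n}D)\to H_0(D)$.

**Step 2: the image.** The image lies in $H^0_{\mathfrak n}(H_0(D))$. In the hypercohomology spectral sequence, the differentials leaving this module land in subquotients of $H^{j+1}_{\mathfrak n}(H_j(D))$ with $j\ge1$. Lemma 2(a) gives $\dim H_j(D)_{\mathfrak n}\le1$ for $j\geq 1$, so these targets vanish. Hence the image is all of $H^0_{\mathfrak n}(H_0(D))$.

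**Step 3: an explicit section.** Write $D(y)=D^q(\varphi(y))$, and similarly $K(y)$. The augmentation $\pi:\Theta\otimes_AD\to D(y)$ is a surjective quasi-isomorphism. We construct a $k[y]$-linear chain map $\Phi$ with $\pi\Phi=\mathrm{id}$.

Define a map of $k[y,T]$-algebras $K(y)\to\Theta\otimes_AK$ by
$$\Phi(e_j)=e_j+\sum_a\widetilde B_{aj}\theta_a .$$
It commutes with the differentials because $\ell_j(x)+\sum_a(y_a-x_a)\widetilde B_{aj}=\ell_j(y)$. It fixes $\tau$ because $T\varphi_aT^t=0$. So it descends to $\overline K$.

Suppose that $u_q$ is present. Then $\Phi(z_q(y))-z_q(x)$ is a cycle in the exact complex $\ker\pi$. Write it as $\partial v$ with $v\in\ker\pi$, and put $\Phi(u_q)=u_q+v$.

The map $1_E\otimes\Phi$ is a section of the quasi-isomorphism $\widetilde E\otimes D\to E\otimes D$. For $b\in D(y)_r$, let $\mu(b)\in k[x,y,T]$ be the coefficient of $\theta_1\cdots\theta_r$ in $\Phi(b)$. Then, on cycles,
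$$\operatorname{res}\Big(\sum\lambda_i\otimes b_i\Big)=\sum\lambda_i(\mu(b_i)).$$
Since $\mu(e_\sigma)=\Delta_\sigma$, the formula for $q\ge r$ follows.

**Step 4: the Pfaffian term.** Let $q=r-1$, with $r$ even and $r<n$. Compare the coefficients of $\theta_1\cdots\theta_{r-1}$ in $\partial\Phi(u_q)=\Phi(z_q(y))$.

On the left, the coefficient is $\pm(y_r-x_r)\mu(u_q)$ modulo $\mathcal L[y]$. On the right, by (2), it is the coefficient of $\varepsilon_1\wedge\dots\wedge\varepsilon_n$ in
$$\widetilde B_1\wedge\dots\wedge\widetilde B_{r-1}\wedge w(y)^{((n-r+1)/2)},$$
where the rows $\widetilde B_a$ are viewed as $1$-forms. This is the expansion of $\pm F$ along its border. Thus
$$(y_r-x_r)\mu(u_q)\equiv\pm F\pmod{\mathcal L[y]}.$$
In particular,
$$F|_{y_r=x_r}\in\mathcal L[y].\tag{3}$$
The element $y_r-x_r$ is monic in $y_r$, so it is a nonzerodivisor on $(\operatorname{Sym}M)[y]$. We conclude that $\mu(u_q)\equiv\pm h$ modulo $\mathcal L[y]$. ∎

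**Proof of Theorem C(a).** We identify the cycles in $E\otimes D^q_r$.

For $q\ge r$ we have $D^q_r=\overline K^q_r$, which is zero if $r>n$. Otherwise, multiplication by $\tau$ is exact in exterior degree $r-1$, and it stays exact after tensoring with $E$ over $k$. So $z=\sum\lambda_\sigma e_\sigma$ represents a cycle exactly when $\tau\wedge\partial z=0$.

For $q<r$, the module $D^q_r$ vanishes unless $q=r-1$ is odd and at most $n$. In that case $\lambda u_q$ is a cycle exactly when $\lambda$ vanishes on $\operatorname{Pf}_{n-r+1}(\varphi(y))$. For $q=n$ this forces $\lambda=0$.

Proposition 3 now gives the assertion. ∎

**Proof of Theorem C(b).** By $G_r$, the locus where the corank exceeds $r$ is finite. By Lemma 2(b), the torsion of $\operatorname{Sym}_qM$ is supported on this locus. It is therefore the sum of the corresponding modules $H^0_{\mathfrak n}(\operatorname{Sym}_qM)$, and (a) applies to each. ∎

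## 4. Proof of Theorem C(c)

The module $E=E_0$ has a basis $\{\lambda_\alpha\}$, where $\lambda_\alpha$ extracts the coefficient of $y^\alpha$. Give $\lambda_\alpha$ the internal degree $-|\alpha|$.

**The linear part.** We first show that
$$H_r(E\otimes D^q(\psi))\ \text{ vanishes in every internal degree }\nu<r.\tag{4}$$
Let $P$ be the strand of internal degree $\nu$ of $E\otimes\overline K(\psi)_{T_i}$. It is a complex of finite free $k[T]_{T_i}$-modules in homological degrees at most $n-1$. By Lemma 1, it suffices to prove that $H_j(P)=0$ for $j\ge r$. We may assume $n>r$.

Localize at a prime of $k[T]_{T_i}$ that does not contain $I_r(B(\psi))$. Since $B(\psi)T^t=0$, column $i$ of $B(\psi)$ is a combination of the other columns. So an invertible change of generators turns the sequence in (1) into $x_1,\dots,x_r,0,\dots,0$.

The Koszul homology $H(x;E)$ is one copy of $k$, in internal degree $r$. The remaining exterior generators only raise the internal degree. Thus $P$ is exact at this prime.

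In particular, $P$ is exact at all primes of height less than $n-r$. The acyclicity lemma, applied to $0\to P_{n-1}\to\dots\to P_{r-1}$, proves (4).

**The higher order terms.** The complexes $E\otimes D^q(\varphi)$ and $E\otimes D^q(\psi)$ have the same underlying graded vector space. The difference $\partial_\varphi-\partial_\psi$ strictly raises internal degree.

Let $z$ be a $\partial_\varphi$-cycle of homological degree $r$ whose lowest component $z_\nu$ has degree $\nu<r$. Then $\partial_\psi z_\nu=0$. By (4), $z_\nu=\partial_\psi v$ for some $v$ of degree $\nu$. The cycle $z-\partial_\varphi v$ has components only in degrees greater than $\nu$. Repeating this, we represent every homology class by a cycle with components only in degrees at least $r$.

If $q\ge r$, such a cycle is a $k[T]$-combination of the elements $\lambda_0e_\sigma$. Its residue lies in $I_r(\widetilde B|_{y=0})$, and $\widetilde B|_{y=0}$ is a Jacobian dual of $\varphi$. Cramer's rule gives the opposite inclusion. This proves the first assertion for one Jacobian dual.

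The ideal $\mathcal L+I_r(B^\circ)$ does not depend on the choice of $B^\circ$. Indeed, corresponding columns of two choices differ by combinations of Koszul relations $x_af_b-x_bf_a$, where $f_1,\dots,f_r$ is the standard basis of $A[T]^r$. Let $v_1,\dots,v_{r-1}$ be columns with $xv_i\in\mathcal L$. Contracting the identity $v_1\wedge\dots\wedge v_{r-1}\wedge f_a\wedge f_b=0$ with $x$ shows that
$$\det(v_1,\dots,v_{r-1},\,x_af_b-x_bf_a)\in\mathcal L.$$
So we may change the columns one at a time.

Finally, let $q=r-1$, with $r$ even and $r<n$. There are no boundaries in homological degree $r$. So every cycle $\lambda u_q$ already has components only in degrees at least $r$. Since $\deg u_q=(n+r-1)/2$, this means that $\lambda$ kills $\mathfrak n^{(n-r+1)/2}$. Matlis duality gives
$$\mathfrak n^{(n-r+1)/2}A_{\mathfrak n}\subset\operatorname{Pf}_{n-r+1}(\varphi)A_{\mathfrak n}.$$
The opposite inclusion holds because $\varphi(0)=0$. ∎

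## 5. Proof of Theorem A

Put $\mathcal A=\mathcal J/\mathcal L$. By Lemma 2(b), each $\mathcal A_q$ is supported on the cone over $\Sigma$, including its vertex. So an element of $\mathcal A$ that is killed by a power of $x_d$ is killed by a power of $\mathfrak m$.

Dehomogenization is exact on graded modules and commutes with taking torsion. Also, $x_d$ is a nonzerodivisor modulo $\mathcal J$. Hence a form lies in $\mathcal J$ if and only if its dehomogenization lies in $\mathcal J^{\rm af}$. The matrix $\varphi^{\rm af}$ satisfies $G_r$ with $r=d-1$.

### Step 1. Saturation at $\mathfrak m$

Apply Theorem C(a) to $\varphi$ itself, with $r=d$ and $p=0$. Its hypothesis follows from $G_{d-1}$.

Here $\widetilde B=B$ has entries in $k[T]$. So $\lambda_\sigma(\Delta_\sigma)=\lambda_\sigma(1)\Delta_\sigma$, and $\mathfrak D_0(\varphi)\subset I_d(B)$. Each $\lambda_0e_\sigma$ is a cycle, so equality holds.

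Suppose that $d$ is even and $d<n$, and put $t=(n-d-1)/2$. Then $F\in k[y,T]$ is homogeneous of degree $t+1$ in $y$, and its coefficients generate $C(\varphi)$. Setting $x=0$ in (3) shows that $y_d$ divides $F$. Thus $h$ is homogeneous of degree $t$ in $(x,y)$, and $h|_{x=0}=F/y_d$.

The ideal $\operatorname{Pf}_{n-d+1}(\varphi(y))$ is generated in degree $t+1$, so every $\lambda_\alpha$ with $|\alpha|\le t$ vanishes on it. There are three cases.

- If $|\alpha|>t$, then $\lambda_\alpha(h)=0$.
- If $|\alpha|=t$, the elements $\lambda_\alpha(h)$ are the coefficients of $F/y_d$. They generate $C(\varphi)$.
- If $|\alpha|<t$, write $\lambda_\alpha=y^\beta\lambda_{\alpha+\beta}$ with $|\alpha+\beta|=t$. The linearity in Proposition 3 gives $\lambda_\alpha(h)\equiv x^\beta\lambda_{\alpha+\beta}(h)$ modulo $\mathcal L$.

For all other $d$, both $\mathfrak C_0(\varphi)$ and $C(\varphi)$ are zero. Therefore
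$$\mathcal L:\mathfrak m^\infty=\mathcal L+I_d(B)S+C(\varphi)S.\tag{5}$$

### Step 2. Lifting the affine equations

Apply Theorem C(b) to $\varphi^{\rm af}$. It shows first that $\mathfrak D_p\subset\mathcal J^{\rm af}\cap k[T]\subset\mathcal J$.

Let $f\in\mathcal J$ have bidegree $(j,q)$ with $q\ge d-1$. The sum in Theorem C is a sum of vector spaces. Hence
$$f^{\rm af}\equiv g\pmod{\mathcal L^{\rm af}}\qquad\text{for some }g\in\sum_{p\in\Sigma}(\mathfrak D_p)_q\subset k[T].$$
The class of $f-x_d^jg$ in $\mathcal A$ dehomogenizes to zero. It is therefore killed by a power of $x_d$, and hence by a power of $\mathfrak m$. By (5),
$$\mathcal J_q=\Big(\mathcal L+\big(I_d(B)+C(\varphi)+\textstyle\sum_p\mathfrak D_p\big)S\Big)_q\qquad(q\ge d-1).\tag{6}$$

Now let $q\le d-2$. Theorem C(b) gives $\mathcal A_q^{\rm af}=0$, except possibly when $q=d-2$, $d$ is odd and $\Sigma\ne\emptyset$. Outside this case $\mathcal A_q$ is $\mathfrak m$-power torsion, and so it vanishes by (5).

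This proves (a) when $d$ is even or $\Sigma$ is empty. Taking the component of $x$-degree zero gives (c).

### Step 3. The exceptional degree

Let $d$ be odd, $\Sigma\ne\emptyset$ and $q=d-2$. The complex $D^q$ has length $d-1$. It is acyclic at all primes of height at most $d-2$ by Lemma 2(a), so it is acyclic. Consequently $\operatorname{Sym}_qM$ has positive depth, and $\mathcal A_q$ is zero or Cohen–Macaulay of dimension one.

The last term of $D^q$ is $Ru_q=R(-a)$, where $a=m+d-1$. Therefore
$$\operatorname{Ext}^{d-1}_R(\operatorname{Sym}_qM,R)\cong\big(R/\operatorname{Pf}_{n-d+2}(\varphi)\big)(a).$$
The module $N=\operatorname{Sym}_qM/\mathcal A_q$ is torsion-free. So $\operatorname{Ext}^d_R(N,R)=0$, and $\operatorname{Ext}^{d-1}_R(N,R)$ has finite length. We obtain a surjection with kernel of finite length,
$$\big(R/\operatorname{Pf}_{n-d+2}(\varphi)\big)(a)\longrightarrow\operatorname{Ext}_R^{d-1}(\mathcal A_q,R).$$
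The target has no nonzero submodule of finite length, so it is $R_Z(a)$. Dualizing again gives
$$\mathcal A_q\cong\operatorname{Ext}^{d-1}_R(R_Z(a),R)=\omega_Z(d-a)=\omega_Z(1-m).\tag{7}$$

We have $\omega_Z/x_d\omega_Z\cong\operatorname{Hom}_k(R_Z/x_dR_Z,k)(-1)$. Hence the number of minimal generators of $\mathcal A_q$ in degree $m-s$ is $\dim_k\operatorname{soc}(R_Z/x_dR_Z)_s$. In particular, $\mathcal A_q$ is generated in degrees $0,\dots,m$.

It remains to identify these graded pieces. By Theorem C(b), the map $\lambda\mapsto\lambda(h)$ sends $W_0$ onto $\mathcal A_q^{\rm af}$. By (7), both spaces have dimension $\deg Z$, so this map is bijective. It follows that
$$W_s\to(\mathcal A_q)_{m-s},\qquad\lambda\mapsto h_{\lambda,s},$$
is injective. By local duality,
$$\dim(\mathcal A_q)_{m-s}=\dim(\omega_Z)_{1-s}=\deg Z-\dim(R_Z)_{s-1}=\dim W_s.$$
So this map is bijective as well, and the $h_{\lambda,s}$ generate $\mathcal A_{d-2}$. This completes the proof of (a).

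We have shown that $\mathcal A_q=0$ for $q<d-2$. By (6), the $R$-module $\mathcal A_q$ is generated in degree zero for $q\ge d-1$. This proves (d), except for its last sentence.

### Step 4. Ordinary points

Fix $p\in\Sigma$, and put $c=c_p$, $r=d-1$ and $A=k[x_1,\dots,x_r]$. Translate $p$ to the origin of the affine chart, and let $\mathfrak n$ be its ideal. Choose a basis of $k^n$ whose last $c$ vectors span $\ker\varphi(p)$. Write accordingly
$$T=(T'',T'),\qquad\varphi^{\rm af}=\begin{pmatrix}P&Q\\-Q^t&\psi_p\end{pmatrix}.$$
Here $P(0)$ is invertible, the entries of $Q$ and $\psi_p$ are linear forms in $x_1,\dots,x_r$, and
$$T''Q+T'\psi_p=x\,B_p(T'',T').$$

Over $A_{\mathfrak n}$, the first $n-c$ equations of the symmetric algebra give $T''=T'Q^tP^{-1}$. Put $\eta=\det P/\det P(0)$. Then
$$(\operatorname{Sym}M^{\rm af})_{\mathfrak n}=A_{\mathfrak n}[T']/(T'\varphi'),\qquad\varphi'=\eta\,(\psi_p+Q^tP^{-1}Q).$$
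The matrix $\varphi'$ is alternating, has polynomial entries, vanishes at $0$, and has linear part $\psi_p$. It has the same corank as $\varphi^{\rm af}$ at each prime contained in $\mathfrak n$. The matrix
$$B^\circ=\eta\,B_p(T'Q^tP^{-1},T')$$
is a Jacobian dual of $\varphi'$, and it reduces to $B(\psi_p)$ modulo $\mathfrak n$.

Suppose that $p$ is ordinary. By Theorem C(c), applied to $\varphi'$, the module $H^0_{\mathfrak n}(\operatorname{Sym}M^{\rm af})$ agrees in $T$-degrees $q\ge r$ with the ideal generated by $I_r(B_p)$. Cramer's rule gives $\mathfrak nI_r(B_p)\subset\mathcal L^{\rm af}$. So the vector space $I_r(B_p)_q\subset k[T]_q$ maps onto $H^0_{\mathfrak n}(\operatorname{Sym}_qM^{\rm af})$.

This is the only property of $\mathfrak D_p$ used in Step 2. We may therefore replace $\mathfrak D_p$ by $I_{d-1}(B_p)$ in (6) and in (a).

If in addition $d$ is odd, note that $\varphi^{\rm af}$ is congruent over $A_{\mathfrak n}$ to $P\oplus\eta^{-1}\varphi'$. Theorem C(c) then gives
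$$\operatorname{Pf}_{n-d+2}(\varphi^{\rm af})A_{\mathfrak n}=\operatorname{Pf}_{c-d+2}(\varphi')A_{\mathfrak n}=\mathfrak n^{(c-d+2)/2}A_{\mathfrak n}.$$
This finishes (d).

Conversely, suppose that $\mathcal J$ agrees in large $T$-degrees with the ideal displayed in (b). Dehomogenize and localize at $\mathfrak n$. The images of $I_d(B)$ and $C(\varphi)$ in the symmetric algebra vanish by (5). The images of $I_r(B_{p'})$ for $p'\ne p$ vanish by Cramer's rule.

So the special fiber ring of $I^{\rm af}A_{\mathfrak n}$ agrees in large degrees with $k[T']/I_r(B(\psi_p))$. The analytic spread is at most $\dim A_{\mathfrak n}=r$. Hence $\operatorname{ht}I_r(B(\psi_p))\ge c-r$, and $p$ is ordinary. This proves (b). ∎

## 6. Examples and proof of Corollary B

Let $4\le d\le c\le n$, with $c$ and $n$ odd. Fix a constant alternating $n\times n$ matrix $\varphi_d$ of corank $c$. Choose general constant alternating matrices $\varphi_1,\dots,\varphi_{d-1}$, and put
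$$\varphi=\sum_{a=1}^dx_a\varphi_a,\qquad p=[0:\dots:0:1].$$

For odd $j\ge3$, the alternating matrices of corank at least $j$ form a variety of codimension $\binom j2\ge j$. For each $x\ne p$, the affine-linear map $(\varphi_1,\dots,\varphi_{d-1})\mapsto\varphi(x)$ is surjective. Counting dimensions on the incidence variety shows that the locus of corank at least $j$ in $\mathbb P^{d-1}\setminus\{p\}$ has codimension at least $j$. Hence $\varphi$ satisfies $G_{d-1}$, the ideal $\operatorname{Pf}_{n-1}(\varphi)$ has height three, and $\Sigma=\{p\}$.

The matrix $\psi_p$ is a general linear alternating matrix in $d-1$ variables. By the same count,
$$\{(\xi,T')\in\mathbb P^{d-2}\times\mathbb P^{c-1}:T'\psi_p(\xi)=0\}$$
has dimension at most $d-2$. Its image in $\mathbb P^{c-1}$ is the zero set of $I_{d-1}(B(\psi_p))$. So $p$ is ordinary.

**Proof of Corollary B.** The positive assertions follow from Theorem A(c), from Theorem A(a) with $\Sigma=\emptyset$, and from the fact that $G_3$ is automatic.

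Let $d\ge5$ be odd. In the construction above take $c=d$ and $n\ge d+2$. By Theorem A(d), the scheme $Z$ is one reduced point, and $\mathcal J/\mathcal L$ has a minimal generator of bidegree
$$\Big(\frac{n-d}{2},\ d-2\Big).$$
So $I$ satisfies $G_{d-1}$ and is not of fiber type. The $x$-degree of this generator is unbounded as $n$ grows.

Let $d\ge6$ be even. Take the preceding example in $d-1$ variables and adjoin one variable. The extended ideal satisfies $G_{d-2}$ and is not of fiber type. ∎

**Remark.** Non-ordinary points also occur for every $d\ge4$. In the construction above, let $n\ge2c-1$, and fix $\varphi_1$ of corank one for which $\ker\varphi_d$ is isotropic. Choose $\varphi_2,\dots,\varphi_{d-1}$ general. The dimension count still applies off the line $x_2=\dots=x_{d-1}=0$, and the general point of that line has corank one. Thus $G_{d-1}$ holds. But $\psi_p$ does not involve $x_1$, so $I_{d-1}(B(\psi_p))=0$ and $p$ is not ordinary. Parts (a), (c) and (d) of Theorem A still apply to these ideals.
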